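\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\PRA}{\mathit{PRA}}
\newcommand{\PoA}{\mathit{PoA}}

\title{Risk Pooling as a Negative Price in Selfish Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the mean-standard deviation model of selfish routing, each driver minimizes her expected travel time plus $\gamma$ times its standard deviation. Two uncertain roads then cost less together than separately, and this discount acts like a negative price on the connection between them. We use this observation to answer two open questions on general single-commodity networks. How much can risk aversion increase the expected travel time at equilibrium? And how inefficient are equilibria when the standard deviations depend on the flow? We show that the price of risk aversion on $n$ nodes is $\Theta((1+\gamma\kappa)^{n/4})$ for every fixed $\gamma\kappa>0$, where $\kappa$ bounds the coefficient of variation of the edges. The previous lower bound was linear in $n$, and no general upper bound was known. We then show that the price of anarchy for means and standard deviations that are polynomials of degree $d\geq 8$ lies between $(4/3)^d$ and $(4/3)^{d+1}$. With means alone, or with standard deviations alone, it is $\Theta(d/\log d)$.
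\end{abstract}

\section{Introduction}

Imagine that your drive to the airport takes you over a bridge and then through a tunnel. The bridge takes $15$ minutes on average, give or take $15$, so you would reserve $30$ minutes for it. The tunnel takes $20$ minutes, give or take $20$, so you would reserve $40$. For the whole trip, however, you do not need $70$ minutes. If the delays are independent, the total has mean $35$ and standard deviation $25$, and the same rule tells you to reserve $60$. By pooling the two risks, you receive a discount of $10$ minutes on the bundle.

Bundle discounts can have a large effect in a network. Cristi and Schr\"oder~\cite{CS19} model them as negative prices on edges. They show that negative prices on the cross edges of a generalized Braess graph sustain outcomes that are out of reach for non-negative prices by an unbounded factor. In their setting the discounts are chosen by a seller. In the story above they arise on their own, and they scale with the delays. A discount can therefore sustain a larger delay on a neighboring route, which creates a larger discount, and so on.

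We study this effect in the mean-standard deviation model of Nikolova and Stier-Moses~\cite{NS14}. Inefficiency in this model is measured in two ways. The \emph{price of risk aversion}~\cite{NS15} compares the expected travel time at equilibrium with that of risk-neutral drivers. The \emph{price of anarchy} compares the drivers' own cost at equilibrium with the best that a planner can achieve. Because path costs are not additive, both have been understood only in special cases. Bounding the former on general graphs is the main question left open by Lianeas et al.~\cite{LNS16}; see also~\cite{NS15,LNS19}. The latter was determined in~\cite{NS14} for constant standard deviations, and the flow-dependent case remained open.

\subsection{Contribution}

Let $\lambda=\gamma\kappa$, where $\gamma$ is the drivers' degree of risk aversion and $\kappa$ bounds the ratio of standard deviation to mean on every edge. Theorem~\ref{thm:main} shows that the price of risk aversion on $n$ nodes is $\Theta((1+\lambda)^{n/4})$ for every fixed $\lambda>0$. In particular, the linear bound known for the mean-variance model does not carry over. The upper bound, Theorem~\ref{thm:up}, holds for all graphs and all latency functions. The lower bound, Theorem~\ref{thm:low}, compounds pooling discounts along a contracted Braess graph, and it holds for every equilibrium of that game.

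We next restrict the functions instead of the size of the network. Theorem~\ref{thm:poa} shows that for polynomials of degree $d\geq8$ the price of anarchy is $(4/3)^d$ up to a factor of $4/3$. The lower bound holds for all $d\geq 1$ and exceeds the deterministic price of anarchy from $d=2$ on. It uses edges with unbounded coefficient of variation, but exponential growth does not depend on this. By Theorem~\ref{thm:bounded}, both the price of anarchy and the price of risk aversion are $2^{\Theta(d)}$ for every fixed $\lambda>0$.

\subsection{Related literature}

The deterministic model is due to Wardrop~\cite{Wa52} and Beckmann et al.~\cite{BMW56}. Roughgarden~\cite{Ro03} showed that its price of anarchy for polynomials of degree $d$ is $\Theta(d/\log d)$. Nikolova and Stier-Moses~\cite{NS14} proved that constant standard deviations do not change this value. Cole et al.~\cite{CDR12} studied path costs given by an $\ell_p$ norm, which for $p=2$ is our model with zero means. They showed that the deterministic bound persists with one commodity but fails with several. We therefore consider one commodity. Szeto and Wang~\cite{SW15} bounded the price of anarchy for a different objective, a travel time budget for the system as a whole.

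If drivers minimize mean plus $\gamma$ times \emph{variance}, then path costs are additive. For this case Nikolova and Stier-Moses~\cite{NS15} bounded the price of risk aversion by $1+\gamma\kappa\lceil (n-1)/2\rceil$, where $\kappa$ now bounds the ratio of variance to mean. Kleer and Sch\"afer~\cite{KS16} extended this to general additive deviations. For polynomial latencies, Meir and Parkes~\cite{MP15} and Lianeas et al.~\cite{LNS16} obtained the bound $(1+\gamma\kappa)\cdot O(d/\log d)$.

Less was known for the standard deviation. The bounds $1+\lambda$ for series-parallel graphs and $1+2\lambda$ for the Braess graph appear in~\cite{NS15}, and further special cases are treated in~\cite{LNS16,LNS19}. To our knowledge, the best lower bound was $1+\lambda n/2$, for $n$ a power of two~\cite{LNS16}. A risk-averse equilibrium is a $(1+\lambda)$-approximate equilibrium for the mean latencies, so a result of Kleer and Sch\"afer~\cite{KS17} gives the upper bound $(1+\lambda)/(1-\lambda n)$ when $\lambda<1/n$. They also showed that approximate equilibria admit no finite bound once $\lambda\geq 1/(\lfloor n/2\rfloor-1)$, so this approach cannot settle the question. For more on approximate equilibria, see Christodoulou et al.~\cite{CKS11} and Cheng and Jiang~\cite{CJ26}.

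We borrow several tools. Generalized Braess graphs are due to Roughgarden~\cite{Ro06} and also give the lower bound in~\cite{KS17}. Viewing a bundle discount as a negative price on their cross edges is the idea of~\cite{CS19}. Alternating paths come from Lin et al.~\cite{LRTW11} and~\cite{NS15}. The edge-by-edge estimate in Theorem~\ref{thm:poa} follows the analysis of approximate equilibria in~\cite{CKS11}.

\section{Model}

A game $\M$ consists of a directed multigraph $G=(V,E)$, a source $s$, a sink $t$, a number $\gamma>0$, and continuous functions $\ell_e,\sigma_e:\mathbb{R}_+\to\mathbb{R}_+$ for each $e\in E$, where $\ell_e$ is non-decreasing. At load $y$, the delay of $e$ has mean $\ell_e(y)$, called its latency, and standard deviation $\sigma_e(y)$. Delays of different edges are independent. We assume that every node lies on an $s$-$t$ path.

A flow $f$ divides one unit of traffic among the simple $s$-$t$ paths, and $f_e=\sum_{P\ni e}f_P$ is the load of $e$. A path $P$ is \emph{used} if $f_P>0$. For $S\subseteq E$, let
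\[
\ell_S(f)=\sum_{e\in S}\ell_e(f_e),\qquad
\sigma_S(f)=\Big(\sum_{e\in S}\sigma_e(f_e)^2\Big)^{1/2},\qquad
Q_S(f)=\ell_S(f)+\gamma\sigma_S(f).
\]
We call $Q_S$ the \emph{cost} of $S$, and $Q_e=Q_{\{e\}}$ the \emph{stand-alone cost} of $e$. The cost is monotone in $S$ and satisfies $Q_{S\cup T}\leq Q_S+Q_T$. Equality holds if $S$ and $T$ are disjoint and one of them has standard deviation zero.

A flow $x$ is an \emph{equilibrium} if every used path minimizes $Q_P(x)$. Equilibria always exist~\cite{NS14}. A flow $z$ is a \emph{risk-neutral equilibrium} if every used path minimizes $\ell_P(z)$. We consider the two objectives
\[
C(f)=\sum_P f_P\,\ell_P(f)\qquad\text{and}\qquad C^\gamma(f)=\sum_P f_P\,Q_P(f).
\]
Thus $C^\gamma(x)$ is the common cost of the paths used by $x$. Risk-neutral equilibria are the minimizers of $\Phi(f)=\sum_e\int_0^{f_e}\ell_e(y)\,dy$, and they all have the same value $C(z)$~\cite{BMW56}. The \emph{price of risk aversion} and the \emph{price of anarchy} are
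\[
\PRA(\M)=\sup_x\frac{C(x)}{C(z)}\qquad\text{and}\qquad \PoA(\M)=\sup_{x,f}\frac{C^\gamma(x)}{C^\gamma(f)},
\]
where $x$ ranges over equilibria, $f$ ranges over flows, and $0/0=1$.

A game is \emph{$\lambda$-bounded} if $\gamma\sigma_e(x_e)\leq\lambda\ell_e(x_e)$ for all edges $e$ and equilibria $x$. Throughout, we write
\[
q=1+\lambda\qquad\text{and}\qquad\theta=\frac{\lambda}{1+\lambda}.
\]
At an equilibrium $x$ of a $\lambda$-bounded game, every $S\subseteq E$ satisfies
\begin{equation}\label{eq:q}
\ell_S(x)\leq Q_S(x)\leq q\,\ell_S(x).
\end{equation}

Only the products $\gamma\sigma_e$ matter, so our constructions take $\gamma=1$. An edge is \emph{free} if $\ell_e=\sigma_e=0$, \emph{safe} if $\sigma_e=0$, and \emph{risky} if $\sigma_e=\lambda\ell_e$. A risky edge has mean $(1-\theta)Q_e$ and standard deviation $\theta Q_e$. Hence two risky edges with stand-alone costs $a$ and $b$ together cost
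\begin{equation}\label{eq:discount}
a+b-\theta\,\Delta(a,b),\qquad\text{where }\Delta(a,b)=a+b-\sqrt{a^2+b^2}\geq0.
\end{equation}
The term $-\theta\Delta(a,b)$ is the negative price of the title.

\section{Price of Risk Aversion}

This section determines how the price of risk aversion grows with the size of the network.

\begin{theorem}\label{thm:main}
Fix $\lambda>0$, and let $\mathcal{F}(n,\lambda)$ be the family of $\lambda$-bounded games with at most $n$ nodes, where $n\geq 4$. Then
\[
\sup_{\M\in\mathcal{F}(n,\lambda)}\PRA(\M)=\Theta\big((1+\lambda)^{n/4}\big).
\]
The hidden constants are uniform over any bounded range of $\lambda$.
\end{theorem}

The lower bound uses the following graph, which we call the \emph{$h$-th fan}. Its nodes are $s,t,u_0,\dots,u_h$. It has edges $\alpha_i=(s,u_i)$ and $\beta_i=(u_i,t)$ for $0\leq i\leq h$, and free \emph{cross edges} $(u_i,u_{i-1})$ for $1\leq i\leq h$. Its $s$-$t$ paths are the paths $P_{ij}$, for $i\geq j$, that start with $\alpha_i$ and end with $\beta_j$. The fan arises from a generalized Braess graph by contracting the rungs, and its cross edges are the ones that carry negative prices in~\cite{CS19}. We let $\alpha_i$ be risky for even $i$ and safe for odd $i$, and $\beta_i$ the other way round. A small case already shows the mechanism.

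\begin{figure}[h]
\centering
\begin{tikzpicture}[->,shorten >=1pt,
 v/.style={circle,draw,fill=blue!15,minimum size=20pt,inner sep=1pt},
 lab/.style={fill=white,inner sep=1.5pt}]
\node[v,fill=green!20] (s) at (5,2.4) {$s$};
\node[v,fill=red!20] (t) at (5,-2.4) {$t$};
\foreach \i in {0,...,5} \node[v] (u\i) at (2*\i,0) {$u_{\i}$};
\foreach \i/\j in {1/0,2/1,3/2,4/3,5/4} \draw[dashed] (u\i) -- (u\j);
\foreach \i/\w in {0/2,2/3,4/4} \draw[ultra thick] (s) -- node[lab,pos=.65] {$\w$} (u\i);
\foreach \i/\w in {1/2,3/3,5/4} \draw (s) -- node[lab,pos=.65] {$\w$} (u\i);
\foreach \i/\w in {1/4,3/3,5/2} \draw[ultra thick] (u\i) -- node[lab,pos=.35] {$\w$} (t);
\foreach \i/\w in {0/4,2/3,4/2} \draw (u\i) -- node[lab,pos=.35] {$\w$} (t);
\end{tikzpicture}
\caption{The fifth fan. Thick edges are risky, dashed edges are free, and the labels are stand-alone costs at equilibrium.}\label{fig:fan}
\end{figure}

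\begin{example}
Take $\lambda=1$ and the fan of Figure~\ref{fig:fan}. The edges $\alpha_0$ and $\beta_5$ have constant latency $1$. The other labeled edges have latency $1$ up to load $1/6$ and reach the displayed stand-alone cost at load $1/5$. Sending $1/6$ along each $P_{ii}$ is a risk-neutral equilibrium, so $C(z)=2$.

Now let $x$ send $1/5$ along each $P_{i,i-1}$. A path with at most one risky edge costs the sum of its labels. This sum is at least $6$, and it equals $6$ on $P_{10}$, $P_{32}$ and $P_{54}$. The labels of $P_{21}$ and of $P_{43}$ add up to $7$, but by~\eqref{eq:discount} these paths cost $6$, as if their cross edges had price $-1$. The remaining path $P_{41}$ costs $4+\sqrt8>6$. So $x$ is an equilibrium, with $C^\gamma(x)=6$ and $C(x)=5$.

If stand-alone costs were simply added, then using $P_{i,i-1}$ would force $Q_{\alpha_i}\leq Q_{\alpha_{i-1}}$, and the common cost could not exceed $Q_{\alpha_0}+Q_{\beta_5}=4$. Each of the two discounts raises it by one.
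\end{example}

Theorem~\ref{thm:main} follows from the next two theorems, with $k=\lfloor n/4\rfloor-1$ in the second. We begin with the upper bound.

\begin{theorem}\label{thm:up}
Every $\lambda$-bounded game $\M$ with at most $n$ nodes satisfies
\[
\PRA(\M)\leq(1+\lambda)^{\lfloor n/4\rfloor}+(1+\lambda)^{\lfloor (n+2)/4\rfloor}-1.
\]
\end{theorem}

For $n=2$ and $n=4$ this gives the values $1+\lambda$ and $1+2\lambda$ of~\cite{NS15}. For fixed $n$ and $\lambda\to0$ it gives $1+\lambda\lfloor n/2\rfloor+O(\lambda^2)$, which agrees with the lower bound of~\cite{LNS16} to first order.

The proof needs two lemmas. Fix an equilibrium $x$ and a risk-neutral equilibrium $z$. Quantities written without a flow are evaluated at $x$. Call an edge $e$ \emph{forward} if $z_e\geq x_e$ and $z_e>0$, and \emph{backward} if $x_e>z_e$. An \emph{alternating path} traverses forward edges along their direction and backward edges against it. The first lemma is from~\cite{NS15}, and we include its short proof.

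\begin{lemma}\label{lem:alt}
There is an alternating path from $s$ to $t$.
\end{lemma}
\begin{proof}
Let $U$ be the set of nodes that alternating paths from $s$ reach, and suppose that $t\notin U$. No edge leaving $U$ is forward. So these edges satisfy $x_e\geq z_e$, strictly if $z_e>0$, and at least one of them has $z_e>0$. No edge entering $U$ is backward, so these edges satisfy $x_e\leq z_e$. The net flow out of $U$ is then larger under $x$ than under $z$, although both equal $1$.
\end{proof}

A prefix of a used path need not be a cheapest path, so a single distance label is not enough. We use two. Let $\mu(v)$ be the minimum of $\ell_P$ and $\nu(v)$ the minimum of $Q_P$ over all $s$-$v$ paths $P$. By~\eqref{eq:q}, $\mu\leq\nu\leq q\mu$. Across a used edge, each label controls the other, and only one of the two inequalities loses a factor $q$.

\begin{lemma}\label{lem:two}
If $e=(u,v)$ and $x_e>0$, then
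\[
\mu(u)+\ell_e(x_e)\leq\nu(v)\qquad\text{and}\qquad\nu(u)+\ell_e(x_e)\leq q\,\mu(v).
\]
\end{lemma}
\begin{proof}
Split a used path through $e$ at $v$ into a prefix $S$ and a suffix $T$. Then $\mu(u)+\ell_e(x_e)\leq\ell_S$ and $\nu(u)+\ell_e(x_e)\leq Q_S$. For every $s$-$v$ path $R$, the set $R\cup T$ contains an $s$-$t$ path, so the equilibrium condition gives
\begin{equation}\label{eq:swap}
\ell_S+\gamma\sqrt{\sigma_S^2+\sigma_T^2}\leq\ell_R+\gamma\sqrt{\sigma_R^2+\sigma_T^2}.
\end{equation}
The left side is at least $\ell_S+\gamma\sigma_T$, and the right side is at most $Q_R+\gamma\sigma_T$. Hence $\ell_S\leq\nu(v)$, which proves the first inequality.

For the second, choose $R$ with $\ell_R=\mu(v)$. If $\sigma_S\geq\sigma_R$, then~\eqref{eq:swap} gives $\ell_S\leq\ell_R$, and so $Q_S\leq q\ell_S\leq q\mu(v)$. If $\sigma_S<\sigma_R$, then~\eqref{eq:swap} gives $\ell_S-\ell_R\leq\gamma(\sigma_R-\sigma_S)$, because $y\mapsto\sqrt{y^2+\sigma_T^2}$ is $1$-Lipschitz. In that case $Q_S\leq Q_R\leq q\mu(v)$.
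\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Let $L=C(z)$. Let $\pi(v)$ be the minimum of $L$ and the distance from $s$ to $v$ under the lengths $\ell_e(z_e)$. Then $0\leq\pi\leq L$, $\pi(s)=0$ and $\pi(t)=L$. Every edge $e=(u,v)$ satisfies $\pi(v)-\pi(u)\leq\ell_e(z_e)$, with equality if $z_e>0$. Since latencies are non-decreasing,
\begin{equation}\label{eq:pot}
\ell_e(x_e)\leq\pi(v)-\pi(u)\ \text{ if $e$ is forward},\qquad
\ell_e(x_e)\geq\pi(v)-\pi(u)\ \text{ if $e$ is backward}.
\end{equation}
Put $\bar\mu=\mu+L-\pi$ and $\bar\nu=\nu+L-\pi$. As $L-\pi\geq0$, we have $\bar\mu\leq\bar\nu\leq q\bar\mu$.

Let $s=v_0,\dots,v_r=t$ be a simple alternating path, so that $r\leq n-1$. We claim that for all $i<r$,
\begin{equation}\label{eq:rec}
\bar\mu(v_{i+1})\leq\bar\nu(v_i)\qquad\text{and}\qquad\bar\nu(v_{i+1})\leq q\,\bar\mu(v_i).
\end{equation}
If the step uses a forward edge $e=(v_i,v_{i+1})$, then $\mu(v_{i+1})\leq\mu(v_i)+\ell_e(x_e)$. By~\eqref{eq:pot}, $\bar\mu(v_{i+1})\leq\bar\mu(v_i)$, and both inequalities follow from $\bar\mu\leq\bar\nu\leq q\bar\mu$. If the step uses a backward edge $e=(v_{i+1},v_i)$, then $x_e>0$, and~\eqref{eq:pot} gives $L-\pi(v_{i+1})-\ell_e(x_e)\leq L-\pi(v_i)$. Adding this to each inequality of Lemma~\ref{lem:two} and using $L-\pi(v_i)\geq0$ proves~\eqref{eq:rec}.

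Since $\bar\mu(s)=\bar\nu(s)=L$, induction yields $\bar\mu(v_i)\leq q^{\lfloor i/2\rfloor}L$ and
\[
\nu(v_i)+L-\pi(v_i)=\bar\nu(v_i)\leq q^{\lceil i/2\rceil}L.
\]
Let $\nu'(v)$ be the minimum cost of a $v$-$t$ path. Reverse all edges, exchange $s$ and $t$, and replace $\pi$ by $L-\pi$. The same argument, applied to $v_r,\dots,v_0$, gives
\[
\nu'(v_i)+\pi(v_i)\leq q^{\lceil(r-i)/2\rceil}L.
\]
By the equilibrium condition and subadditivity, for every $i$,
\[
C(x)\leq C^\gamma(x)\leq\nu(v_i)+\nu'(v_i)\leq\big(q^{\lceil i/2\rceil}+q^{\lceil(r-i)/2\rceil}-1\big)L.
\]
Finally, $r\leq2\lfloor n/2\rfloor=2\lfloor n/4\rfloor+2\lfloor(n+2)/4\rfloor$, so the choice $i=\min\{r,2\lfloor n/4\rfloor\}$ gives the bound.
\end{proof}

In a long fan, the discounts compound at the rate that this bound allows.

\begin{theorem}\label{thm:low}
For every $\lambda>0$ and every integer $k\geq0$, there is a $\lambda$-bounded game on a planar acyclic graph with $4k+4$ nodes in which every equilibrium $x$ satisfies
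\[
\frac{C(x)}{C(z)}\geq\exp(-1-\lambda)\cdot(1+\lambda)^k.
\]
\end{theorem}
\begin{proof}
Take the $h$-th fan with $h=4k+1$. The edges $\alpha_0$ and $\beta_h$ are both risky, and we give them constant latency $1$. We call the other edges $\alpha_i$ and $\beta_i$ \emph{variable} and give them the latency
\[
\ell(y)=1+M\max\{0,\,h(h+1)y-h\},\qquad\text{where }M=4hq^{k+1}.
\]
If each $P_{ii}$ carries $1/(h+1)$, then all paths have latency $2$. Hence $C(z)=2$.

Let $x$ be an equilibrium and $K=C^\gamma(x)$. We first show that $x$ uses every $P_{ii}$. Each variable edge has load less than $1/h$, since otherwise $C(x)>M/h=4q^{k+1}$, contrary to Theorem~\ref{thm:up}. Every path other than $P_{ii}$ contains one of the $h$ variable edges $\beta_0,\dots,\beta_{i-1},\alpha_{i+1},\dots,\alpha_h$. Their loads add up to less than $1$, so $P_{ii}$ is used.

Put $a_i=Q_{\alpha_i}(x)/K$. Exactly one of $\alpha_i$ and $\beta_i$ is risky, and $P_{ii}$ costs $K$, so $Q_{\beta_i}(x)/K=1-a_i$. In particular,
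\begin{equation}\label{eq:ends}
a_0=1-a_h=q/K.
\end{equation}
The edges $\alpha_i$ and $\beta_{i-1}$ are both safe for odd $i$ and both risky for even $i$. As $P_{i,i-1}$ costs at least $K$, formula~\eqref{eq:discount} gives, for $1\leq i\leq h$,
\begin{equation}\label{eq:grow}
a_i-a_{i-1}\geq
\begin{cases}
0&\text{if $i$ is odd},\\
\theta\,\Delta(a_i,1-a_{i-1})&\text{if $i$ is even}.
\end{cases}
\end{equation}
Thus the sequence is non-decreasing, and one of $a_{2k}$ and $1-a_{2k+1}$ is at most $1/2$. Conditions~\eqref{eq:ends} and~\eqref{eq:grow} are unchanged when each $a_i$ is replaced by $1-a_{h-i}$. So, in bounding $K$, we may assume that $a_{2k}\leq1/2$.

For $b\geq1/2$ we have $\Delta(a,b)\geq a-a^2/(2b)\geq a-a^2$. Therefore, for $1\leq j\leq k$,
\[
a_{2j-2}\leq a_{2j-1}\leq a_{2j}\,(1-\theta+\theta a_{2j})=\frac{a_{2j}}{q}\,(1+\lambda a_{2j}).
\]
We use this inequality twice. Since $a_{2j}\leq1/2$, it gives $a_{2j-2}\leq(1-\theta/2)a_{2j}$, and so $\sum_{j=1}^ka_{2j}\leq1/\theta$. Multiplying it over all $j$ then gives
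\[
a_0\leq\frac{1}{2q^k}\prod_{j=1}^k(1+\lambda a_{2j})\leq\frac{\exp(\lambda/\theta)}{2q^k}=\frac{\exp(q)}{2q^k}.
\]
By~\eqref{eq:q} and~\eqref{eq:ends}, $C(x)\geq K/q=1/a_0\geq2\exp(-q)\,q^k$.
\end{proof}

\begin{remark}
In this game, \eqref{eq:ends} and~\eqref{eq:grow} imply that every variable edge has latency above $1$ under $x$. So $\alpha_0$ and $\beta_h$ are the only forward edges. In contrast to the mean-variance model~\cite{NS15}, the number of forward sections of an alternating path thus gives no bound by itself. In particular, the bounds for two forward sections in~\cite{LNS16,LNS19} cannot cover backward sections of arbitrary length. The obstacle, noted in~\cite{KS17} for approximate equilibria, is that a backward section need not lie on a single used path.
\end{remark}

\section{Polynomial Latencies}

We now allow networks of any size and restrict the functions. Let $\mathcal{G}(d)$, for $d\geq1$, be the family of games in which all $\ell_e$ and $\sigma_e$ are polynomials of degree at most $d$ with non-negative coefficients. We treat the whole family in the first subsection, and its $\lambda$-bounded members in the second.

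Both lower bounds are built from \emph{blocks}, which are edges with pairwise distinct endpoints different from $s$ and $t$. A \emph{link} $e\to e'$ is a free edge from the head of block $e$ to the tail of block $e'$. Links from $s$ and to $t$ are defined in the same way.

\subsection{Price of anarchy}

\begin{theorem}\label{thm:poa}
For all $d\geq8$,
\[
\Big(\frac43\Big)^{d}\leq\sup_{\M\in\mathcal{G}(d)}\PoA(\M)\leq\Big(\frac43\Big)^{d+1}.
\]
For $d\leq7$ the same lower bound holds, and the supremum is at most $\big(3/4-d(d+1)^{-1-1/d}\big)^{-1}$.
\end{theorem}

The constant comes from the inequality $3/4\leq1-\tau+\tau^2\leq1$ on $[0,1]$. On paths of cost $1$, replacing the standard deviation by the variance makes the cost additive and loses a factor of at most $4/3$. The loss is largest when half of the cost is due to risk, and the lower bound is built from such paths.

\begin{proof}[Proof of the upper bound]
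Let $x$ be an equilibrium with $C^\gamma(x)>0$, and let $f$ be any flow. Scale all functions so that $C^\gamma(x)=1$. Write $m_e=\ell_e(x_e)$, $r_e=\gamma\sigma_e(x_e)$ and $w_e=m_e+r_e^2$. A path $P$ used by $x$ has $\gamma\sigma_P(x)\leq1$, and so $\sum_{e\in P}w_e\leq Q_P(x)=1$. Hence
\begin{equation}\label{eq:w}
\sum_{e\in E}x_ew_e\leq1.
\end{equation}

Let $\rho_e=(f_e/x_e)^d$ if $f_e<x_e$, and $\rho_e=1$ otherwise. As the coefficients are non-negative,
\begin{equation}\label{eq:poly}
\ell_e(f_e)\geq\rho_em_e\qquad\text{and}\qquad\gamma\sigma_e(f_e)\geq\rho_er_e.
\end{equation}
Choose $\xi>0$ with $\xi^{-d}\geq d+1$, and put $A=d\xi/(d+1)$ and $B=\xi^{-d}/(d+1)\geq1$. Every edge with $f_e>0$ satisfies
\begin{equation}\label{eq:amgm}
1\leq A\,\frac{x_e}{f_e}+B\rho_e.
\end{equation}
This is clear if $\rho_e=1$. Otherwise it is the inequality of arithmetic and geometric means for $d$ copies of $\xi x_e/f_e$ and one copy of $(\xi x_e/f_e)^{-d}$.

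Fix a path $P$ used by $f$. Let $c=1/Q_P(x)$, which is at most $1$ because $x$ is an equilibrium, and let $\tau=c\gamma\sigma_P(x)\in[0,1]$. For $e\in P$, put $\hat w_e=cm_e+c^2r_e^2\leq w_e$. Then
\[
\sum_{e\in P}\hat w_e=1-\tau+\tau^2\geq\frac34.
\]
By~\eqref{eq:poly} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\sum_{e\in P}\rho_e\hat w_e\leq\ell_P(f)+c^2\sum_{e\in P}r_e\,\gamma\sigma_e(f_e)\leq\ell_P(f)+c\tau\,\gamma\sigma_P(f)\leq Q_P(f).
\end{equation}
Multiplying~\eqref{eq:amgm} by $\hat w_e$ and summing over $e\in P$ therefore gives
\[
\frac34\leq A\sum_{e\in P}\frac{x_ew_e}{f_e}+B\,Q_P(f).
\]
We average this with weights $f_P$ and use~\eqref{eq:w} to obtain $3/4\leq A+B\,C^\gamma(f)$.

If $d\geq8$, then $(4/3)^d\geq d+1$, and $\xi=3/4$ gives $C^\gamma(f)\geq(3/4)^{d+1}$. If $d\leq7$, then $\xi=(d+1)^{-1/d}$ is less than $3/4$ and gives $C^\gamma(f)\geq3/4-d(d+1)^{-1-1/d}>0$.
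\end{proof}

\begin{proof}[Proof of the lower bound]
Let $N\geq 2$ be even. For $1\leq i\leq2N$, take a \emph{noisy} block $e_i$ with latency $0$ and standard deviation $(3y)^d/\sqrt{2N}$ at load $y$, and a safe block $e_i'$ with latency $(3y)^d/N$. Whenever the indices exist, add the links
\[
e_i\to e_{i+1},\qquad e_i'\to e_{i+2}',\qquad e_i\to e_{i+2}',\qquad e_i'\to e_{i+2}.
\]
Link $s$ to $e_1,e_1',e_2'$, and link $e_{2N},e_{2N-1}',e_{2N}'$ to $t$. Finally, add two \emph{bypasses} with latency $0$ and constant standard deviation $1/\sqrt{2N}$. One goes from $s$ to the tail of $e_2$, and the other from the head of $e_{2N-1}$ to $t$.

Let $x$ send $1/3$ through all noisy blocks, $1/3$ through the odd safe blocks, and $1/3$ through the even safe blocks. Every block has load $1/3$, and the three paths cost $1$. We show that every path $P$ costs at least $1$. Under $x$ the bypasses have the same mean and variance as $e_1$ and $e_{2N}$, so we may assume that $P$ avoids them.

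Suppose that $P$ has $a$ noisy and $b$ safe blocks, and give $s$ and $t$ the indices $0$ and $2N+1$. Then $P$ has $a+b+1$ links. Each link raises the index by $1$ or $2$, and it can raise it by $2$ only if it touches a safe block. Hence
\[
2N+1\leq2(a+b+1)\qquad\text{and}\qquad2N+1\leq(a+b+1)+2b.
\]
By integrality, $a+b\geq N$ and $a+3b\geq2N$. With $p=b/N$, the cost of $P$ is $p+\sqrt{a/(2N)}$, so we may assume that $p\leq1$. Then
\[
\frac{a}{2N}\geq\max\Big\{\frac{1-p}{2},\ 1-\frac{3p}{2}\Big\}\geq(1-p)^2,
\]
where we use the first term for $p\geq1/2$ and the second for $p\leq1/2$. So $P$ costs at least $1$, and $x$ is an equilibrium with $C^\gamma(x)=1$.

Now consider the four paths whose first blocks are $e_1,e_1',e_2,e_2'$ and that alternate between noisy and safe blocks. They partition the blocks, each has $N/2$ blocks of either kind, and two of them contain one bypass each. Let $f$ send $1/4$ along each. The blocks of each path then cost $(3/4)^d\big(1/2+\sqrt{1/4}\big)=(3/4)^d$ together. By subadditivity,
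\[
C^\gamma(f)\leq\Big(\frac34\Big)^d+\frac{1}{2\sqrt{2N}}.
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

\subsection{Bounded variability}

In a $\lambda$-bounded game, the risk of many equal blocks is negligible compared with their mean, so the previous construction does not apply. We instead let the blocks shrink geometrically, as the costs do in the fan.

\begin{theorem}\label{thm:bounded}
Fix $\lambda>0$. Over the $\lambda$-bounded games in $\mathcal{G}(d)$, the suprema of $\PRA(\M)$ and of $\PoA(\M)$ are both $2^{\Theta(d)}$ as $d\to\infty$.
\end{theorem}
\begin{proof}
The upper bound on $\PoA(\M)$ is in Theorem~\ref{thm:poa}. In its proof, $cr_e\leq\tau\leq1$ for $e\in P$, so in a $\lambda$-bounded game $\hat w_e\leq m_e+r_e\leq qm_e$. We may thus replace~\eqref{eq:cs} by $\sum_{e\in P}\rho_e\hat w_e\leq q\,\ell_P(f)$. With $f=z$ this gives $\PRA(\M)\leq q(4/3)^{d+1}$ for $d\geq8$, even if the $\sigma_e$ are not polynomials.

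For the lower bounds we may decrease $\lambda$, so assume that $\theta\leq1/6$. Let $\delta=\theta/60$ and $g=(1+\theta/3)(1-2\theta/5)<1$. Fix a multiple $h$ of $4$ with $g^{h/4}\leq\delta$. Note that $h$ does not depend on $d$.

Let $N\geq h$, and take blocks numbered $-N,\dots,N+h+1$. Odd blocks are risky and even blocks are safe. Add all links $i\to i+h$ and $i\to i+h+1$. Link $s$ to the first $h+1$ blocks, and link the last $h+1$ blocks to $t$. We call the blocks $1,\dots,h$ \emph{central} and all others \emph{outer}. The outer blocks $-N$ and $N+h+1$ are \emph{extreme}. Each block $i$ has a \emph{size} $c_i$. Its stand-alone cost at load $y$ is $c_i$ if it is extreme, and $c_i(hy)^d$ otherwise. This determines $\ell_i$ and $\sigma_i$.

For $1\leq k\leq h$, let $X_k$ be the path through all non-extreme blocks that are congruent to $k$ modulo $h$. Since $h$ is even, these blocks are all safe or all risky. Let $x$ send $1/h$ along each $X_k$. Under $x$, the stand-alone cost of every block equals its size. We write $c(S)$ for the total size of a set $S$ of blocks.

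It remains to choose the sizes. Let $c_0=c_{h+1}=1/2$. Moving outward from these two blocks one index at a time, multiply the size by $1+\theta/3$ on reaching a risky block and by $1-2\theta/5$ on reaching a safe block. Two steps multiply the size by $g$, and all outer sizes are below $0.53$. If $j$ is an outer block of $X_k$, then the blocks of $X_k$ that lie further out on the same side have total size at most
\begin{equation}\label{eq:tail}
c_j\,\frac{\delta^2}{1-\delta^2}\leq\delta c_j.
\end{equation}
Block $k-h$ is $h-k$ steps from block $0$, and block $k+h$ is $k-1$ steps from block $h+1$. One of these distances is at least $h/2$, so one of the two blocks has size at most $\delta$. The outer blocks of $X_k$ thus have total size at most $(1+\delta)(0.53+\delta)\leq0.54$. By continuity, we can choose $c_k\in[0.46,1]$ such that $Q_{X_k}(x)=1$.

We claim that every path $P$ costs at least $1$ under $x$. If $P$ has no central block, then it contains the blocks $0$ and $h+1$. Block $0$ is safe, so together they cost $1$.

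Otherwise, let $k$ be a central block of $P$, and follow $X_k$ outward from $k$ in both directions. On each side, stop at the first block that is not in $P$, if there is one. Let $J$ be the set of these at most two blocks, and let $T$ be the set of blocks passed before stopping, including $k$. A path that leaves $X_k$ before its outermost block on that side takes a link of length $h+1$ instead of $h$. So $P$ contains $T\cup J'$, where $J'$ consists of the outward neighbors of the blocks in $J$. By~\eqref{eq:tail} and subadditivity,
\[
1=Q_{X_k}\leq Q_{T\cup J}+\delta c(J).
\]
It suffices to show that the right side is at most $Q_{T\cup J'}$. One of the sets $T$ and $J'$ is safe, so $Q_{T\cup J'}=Q_T+Q_{J'}$.

If $k$ is safe, then $Q_{T\cup J}=Q_T+c(J)$, and $J'$ consists of at most two risky blocks. Using $\theta\leq1/6$, we obtain the required inequality from
\[
Q_{J'}\geq\Big(1-\theta+\frac{\theta}{\sqrt2}\Big)c(J')\geq\Big(1-\frac{3\theta}{10}\Big)\Big(1+\frac\theta3\Big)c(J)\geq(1+\delta)\,c(J).
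\]
If $k$ is risky, we use that $\sqrt{a^2+b^2}\leq b+a/2$ whenever $0\leq a\leq4b/3$. Each $j\in J$ has $c_j\leq0.53\leq4c_k/3$. Hence adding $j$ to a set that contains $k$ raises the cost by at most $(1-\theta)c_j+\theta c_j/2$. Therefore
\[
Q_{T\cup J}+\delta c(J)\leq Q_T+\Big(1-\frac\theta2+\delta\Big)c(J)\leq Q_T+\Big(1-\frac{2\theta}{5}\Big)c(J)=Q_T+Q_{J'}.
\]
This proves the claim. So $x$ is an equilibrium with $C^\gamma(x)=1$ and $C(x)\geq1-\theta$.

Finally, let $f$ send $1/(h+1)$ through each residue class of blocks modulo $h+1$. The total size of all blocks is at most a constant $W$ that does not depend on $N$ or $d$, and the two extreme sizes tend to $0$ as $N\to\infty$. By subadditivity, for large $N$,
\[
C(f)\leq C^\gamma(f)\leq(W+1)\Big(\frac{h}{h+1}\Big)^d.
\]
Since $z$ minimizes $\Phi$ and $\Phi\leq C\leq(d+1)\Phi$, we also have $C(z)\leq(d+1)C(f)$. Hence $\PoA(\M)$ and $\PRA(\M)$ are both $\Omega\big((1+1/h)^d/d\big)$.
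\end{proof}

\section{Discussion}

Measuring risk by the standard deviation instead of the variance changes the worst case of selfish routing. Bounds that are linear in the number of nodes, or sublinear in the degree, become exponential. The cause is the pooling discount, which behaves like a negative price that grows with the delays.

Some finer questions are left. The bounds behind Theorem~\ref{thm:main} differ by a factor that depends on $\lambda$, so they need not match when $\lambda$ grows with $n$. Theorem~\ref{thm:poa} leaves a factor of $4/3$ for $d\geq 8$, and for affine functions it places the price of anarchy between $4/3$ and $2$. Theorem~\ref{thm:bounded} does not identify the base of the exponential as a function of $\lambda$. The lower bounds of Section~4 concern the worst equilibrium, and we have not studied the best one.

One could also allow correlated delays. Negative correlation makes the discount larger, and our final example shows that no bound in terms of $n$ and $\lambda$ then holds for $\lambda\geq1$.

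\begin{example}
Take the graph of the first fan, which has four nodes, with $\gamma=1$. Let $\alpha_0$ and $\beta_1$ have deterministic delay $1$. Let $\alpha_1$ and $\beta_0$ have latency $1$ at load $1/2$ and latency $M\geq1$ at load $1$, standard deviation equal to their latency, and correlation $-1$. Splitting the traffic equally between $P_{00}$ and $P_{11}$ is a risk-neutral equilibrium with $C(z)=2$. If all traffic takes $P_{10}$, then this path has variance zero and costs $2M$, while the other two paths cost $2M+1$. This flow is an equilibrium, so the price of risk aversion is at least $M$.
\end{example}

\end{document}
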